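\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Near-Optimal Algorithms for Online Speed Scaling with Job Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Online Profitable Scheduling problem. Jobs with sizes, deadlines, and values arrive over time, and a processor running at speed $s$ consumes power $s^\alpha$. The cost of a schedule is its energy plus the value of the jobs it does not finish. Chan, Lam, and Li (2010) gave an $(\alpha^\alpha+2e\alpha)$-competitive algorithm for one processor, and Kling and Pietrzyk (2013) obtained $\alpha^\alpha$ for any number of processors. The published lower bound is only $e^{\alpha-1}/\alpha$. We show that on one processor the optimal competitive ratio is $(1+o(1))\,e^{\alpha-1}/\alpha$ as $\alpha\to\infty$. Our algorithm improves on $\alpha^\alpha$ for every $\alpha>1$, and for $\alpha=3$ it lowers the ratio from $27$ to $4.28$. On any number of processors, we show that the optimal ratio is $2^{\Theta(\alpha)}$, even if the online algorithm may not migrate jobs. The algorithms follow the oracle-based framework that Sun, Yang, and Zhang (2023) developed for renting machines.
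\end{abstract}

\section{Introduction}

\emph{Speed Scaling}, introduced by Yao, Demers, and Shenker~\cite{YDS}, is the basic model of energy-efficient scheduling. Each job $j$ needs $w_j$ units of work between its release time $r_j$ and its deadline $d_j$. A processor may run at any speed $s$, at power $s^\alpha$ for a constant $\alpha>1$, typically $2$ or $3$. A provider who pays for this energy will not want to serve every request. This leads to the \emph{Profitable Scheduling} problem of Chan, Lam, and Li~\cite{CLL}. Every job also has a value $v_j$, and the goal is to minimize the energy plus the total value of the unfinished jobs. Speed Scaling is the special case in which all values are infinite.

We investigate the online setting, where a job is unknown before its release. Chan, Lam, and Li~\cite{CLL} achieve a competitive ratio of $\alpha^\alpha+2e\alpha$ on one processor. Kling and Pietrzyk~\cite{KP} improve it to $\alpha^\alpha$, extend it to $m$ processors, and show that their analysis is tight. To our knowledge, this is still the best upper bound. The lower bound $e^{\alpha-1}/\alpha$ of Bansal, Chan, Katz, and Pruhs~\cite{BCKP} is inherited from Speed Scaling.

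\paragraph{Why are values difficult?}
Without values, the algorithms BKP~\cite{BKP} and qOA~\cite{BCKP} have ratios $2(\frac{\alpha}{\alpha-1})^\alpha e^\alpha$ and $4^\alpha/(2\sqrt{e\alpha})$. Both run faster than the known jobs require, as insurance against future arrivals. Their analyses use the fact that the optimum must process the same jobs. With values, the optimum may discard the jobs we have already paid for and keep the ones we have refused. It has remained open whether the true ratio then grows like $\alpha^\alpha$ or like $e^\alpha$. We prove that on one processor the lower bound is asymptotically exact.

\begin{theorem}\label{thm:main}
For every $\alpha>1$ and $\ell>0$, Online Profitable Scheduling on one processor has a deterministic algorithm with competitive ratio
\[
\Gamma=\max\left\{e^{(\alpha-1)\ell},\ \frac{e^{(\alpha-1)\ell}-1}{(\alpha-1)\,\ell^{\alpha}}\right\}.
\]
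With the best choice of $\ell$, we have $\Gamma\le e^{\alpha-1}<\alpha^\alpha$ for every $\alpha>1$, and
\[
\Gamma=\left(1+O\!\left(\frac{\log^2\alpha}{\alpha}\right)\right)\frac{e^{\alpha-1}}{\alpha}\qquad\text{as }\alpha\to\infty.
\]
\end{theorem}

The algorithm accepts or rejects each job at its release time and finishes every accepted job. Table~\ref{tab} lists concrete ratios.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & $\alpha=2$ & $\alpha=3$ & large $\alpha$\\
\hline
Previous upper bound, any $m$~\cite{KP} & $4$ & $27$ & $\alpha^\alpha$\\
Theorem~\ref{thm:main}, $m=1$ & $2.05$ & $4.28$ & $(1+o(1))\,e^{\alpha-1}/\alpha$\\
Theorem~\ref{thm:multi}, any $m$ & $3.25$ & $11.6$ & $O((2e)^{\alpha}/\alpha)$\\
Lower bound~\cite{BCKP} & $1.35$ & $2.46$ & $e^{\alpha-1}/\alpha$\\
\hline
\end{tabular}
\caption{Competitive ratios for Online Profitable Scheduling.}\label{tab}
\end{table}

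\paragraph{Our techniques.}
We build on the key idea of Sun, Yang, and Zhang~\cite{SYZ} for Online Rent Minimization, which extends an algorithm of Devanur et al.~\cite{DMPY}. They replace the offline optimum by a semi-online oracle that solves a relaxed problem, never retracts a decision, and costs at most $\OPT$. Each increment of the oracle pays for one batch of resources, and Earliest Deadline First then schedules the jobs.

Our first task is to find such an oracle in the presence of values. We keep a separate greedy solution for every speed $u>0$, called \emph{level} $u$. A job takes part only in the levels at which its value exceeds its marginal energy cost, and each level admits as much of it as still fits. The levels need not agree with each other, so none of them ever has to evict a job. The work that does not fit, suitably weighted, is a lower bound on energy and lost value together.

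Our second task is to turn these fractional answers into an all-or-nothing decision. A batch spreads a job over the lowest levels that have room for it, with weight $\dd u/u$. If there is too little room, the job is rejected. One inequality shows that the increment of the oracle pays for either outcome.

Some ingredients are classical. The weight $\dd u/u$ is the continuous form of randomized doubling~\cite{CK}. Each level runs the polymatroid greedy algorithm~\cite{Edm}, and polymatroids have been used for offline speed scaling in~\cite{SSS}. Rejecting a job by a threshold test on arrival already appears in~\cite{CLL,KP}.

\paragraph{Extension to multiple processors.}
The oracle works for any number of processors. Running known deadline schedulers inside the levels gives two further results.

\begin{theorem}\label{thm:multi}
Consider $m$ processors with migration, and integer release times and deadlines. For every $\ell>0$ there is a deterministic algorithm with competitive ratio
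\[
\max\left\{e^{(\alpha-1)\ell},\ \Big(2-\frac1m\Big)^{\alpha-1}\frac{e^{(\alpha-1)\ell}-1}{(\alpha-1)\,\ell^{\alpha}}\right\}.
\]
For $\ell=1$, this is less than $\alpha^\alpha$ whenever $\alpha\ge2$.
\end{theorem}

\begin{theorem}\label{thm:nomig}
For every $m$ and arbitrary real release times and deadlines, there is a deterministic algorithm without migration that is $(2e\cdot24^{\alpha-1})$-competitive against the optimum with migration. The optimal competitive ratio on $m$ processors is therefore $2^{\Theta(\alpha)}$, with or without migration.
\end{theorem}

\paragraph{Other related works.}
Pruhs and Stein~\cite{PS} maximize value minus energy, an objective for which resource augmentation is necessary. Kling, Cord-Landwehr, and Mallmann-Trenn~\cite{KCM} combine values with a sleep state. The analysis in~\cite{KP} builds on the primal-dual method of Gupta, Krishnaswamy, and Pruhs~\cite{GKP}.

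Without values, Albers, Antoniadis, and Greiner~\cite{AAG} obtain $\alpha^\alpha$ on $m$ processors with migration. The model without migration is due to Albers, M\"uller, and Schmelzer~\cite{AMS}. For it, the randomized reduction of Greiner, Nonner, and Souza~\cite{GNS} loses a Bell number, which is $\alpha^{\Theta(\alpha)}$. The primal-dual algorithms of Nguyen~\cite{Ngu} also have guarantees of the form $\alpha^{\Theta(\alpha)}$.

\section{Preliminaries}

Throughout the paper, $\beta=\alpha-1$.

\paragraph{Profitable Scheduling.}
There are $m$ identical processors and jobs $1,\dots,n$, numbered in order of release. Job $j$ has a window $[r_j,d_j)$, a size $w_j>0$, and a value $v_j\in(0,\infty]$. It may run only inside its window, and on at most one processor at a time. Preemption is allowed, and so is migration unless stated otherwise. If processor $k$ has speed $S_k(t)$ at time $t$, the cost is
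\[
\sum_{k=1}^m\int S_k(t)^\alpha\dd t+\sum_{j\text{ unfinished}}v_j .
\]
We write $\OPT$ for the minimum cost. An online algorithm learns job $j$ at time $r_j$. It is $\Gamma$-competitive if its cost is always at most $\Gamma\cdot\OPT$.

\paragraph{Notations on Jobs.}
The \emph{break-even speed} $\omega_j\in(0,\infty]$ of job $j$ is defined by
\[
v_j=\alpha\,\omega_j^{\beta}\,w_j .
\]
For a job set $X$, let $n_X(t)$ count the jobs of $X$ whose windows contain $t$. The processor time available to $X$ is
\[
N(X)=\int\min\{m,n_X(t)\}\dd t .
\]
The function $N$ is nondecreasing and submodular, because the integrand has both properties for every $t$. For a vector $x$ indexed by jobs, let $x(X)=\sum_{j\in X}x_j$.

\paragraph{Feasibility at a Fixed Speed.}
A vector $x\ge0$ is \emph{feasible at speed $u$} if $m$ processors of speed $u$ can do $x_j$ units of work on every job $j$ inside its window.

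\begin{lemma}[Feasibility~\cite{Horn}]\label{lem:fea}
A vector $x\ge 0$ is feasible at speed $u$ if and only if $x(X)\le uN(X)$ for every job set $X$.
\end{lemma}
\begin{proof}
Cut time at all release times and deadlines. Build a network with an arc of capacity $x_j$ from the source to job $j$, an arc of capacity $u|I|$ from $j$ to each interval $I$ in its window, and an arc of capacity $mu|I|$ from $I$ to the sink. By the wrap-around rule inside each interval, $x$ is feasible exactly when some flow saturates all source arcs. The cheapest cut whose source side contains exactly the jobs $X$ has capacity $\sum_{j\notin X}x_j+uN(X)$. The max-flow min-cut theorem gives the claim.
\end{proof}

\paragraph{From Rates to Schedules: Earliest Deadline First (EDF).}
EDF runs the pending jobs with the earliest deadlines, one per processor, breaking ties by index. It is an online rule. We call functions $s_j(t)\ge0$ \emph{valid rates} for a set of jobs if each $s_j$ vanishes outside $[r_j,d_j)$ and integrates to the size of $j$.

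\begin{lemma}[Folklore]\label{lem:edf}
Given valid rates, EDF finishes all the jobs on one processor whose speed is at least $\sum_js_j(t)$ at every time $t$. In particular, for $m=1$, EDF at speed $u$ schedules every vector that is feasible at speed $u$.
\end{lemma}
\begin{proof}
Suppose that $d$ is the first missed deadline. Let $r$ be the earliest time such that some job with deadline at most $d$ is pending at every moment of $[r,d)$. Throughout $[r,d)$, EDF works on jobs whose windows lie in $[r,d)$. Their total size is at most $\int_r^d\sum_js_j(t)\dd t$, so EDF finishes all of them, a contradiction.
\end{proof}

\section{Oracle-based Online Algorithm Framework}\label{sec:frame}

In this section $m=1$. The framework of~\cite{SYZ} needs an oracle whose solution only grows as jobs arrive, and the optimal solution does not behave this way. Take $\alpha=2$ and two jobs of size $1$ with window $[0,1)$ and values $2$ and $\infty$. Given only the first job, the optimum finishes it. Given both, it drops the first job and pays $3$ rather than $4$.

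We therefore ask the oracle for something weaker than a schedule. When job $j$ arrives, it reports for every level $u>0$ an amount $a_j(u)\in[0,w_j]$ of the job that fits at speed $u$, with $a_j(u)=0$ for $u\ge\omega_j$. The \emph{increment} of the oracle is
\begin{equation}\label{eq:delta}
\Delta_j=\alpha\beta\int_0^{\omega_j}u^{\beta-1}\big(w_j-a_j(u)\big)\dd u .
\end{equation}

Fix a parameter $\ell>0$. A \emph{batch} for job $j$ is a function $x_j(u)$, with bounded support and finitely many linear pieces, such that
\begin{equation}\label{eq:batch}
0\le x_j(u)\le a_j(u)\quad\text{for all }u,\qquad\int_0^\infty x_j(u)\,\frac{\dd u}{u}=\ell w_j .
\end{equation}
Its \emph{price} is
\[
P_j=\frac{\alpha}{\ell^{\alpha}}\int_0^\infty u^{\beta-1}x_j(u)\dd u .
\]
Algorithm~\ref{alg:frame} turns batches into a schedule. We write $|U|$ for the Lebesgue measure of $U$.

\begin{algorithm}[ht]
\caption{Oracle-based Framework with Levels}\label{alg:frame}
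\begin{algorithmic}
\State \textbf{When job $j$ is released:}
\State \quad Obtain $a_j$ from the oracle.
\State \quad Either reject $j$ and set $x_j\equiv0$, or accept $j$ and choose a batch $x_j$.
\State \textbf{At every time $t$:}
\State \quad Each level $u$ simulates EDF at speed $u$ on the jobs with sizes $x_j(u)$.
\State \quad Let $U(t)$ be the set of levels that are busy at $t$.
\State \quad Run the accepted jobs by EDF at speed $S(t)=|U(t)|/\ell$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:frame}
Algorithm~\ref{alg:frame} is $\Gamma$-competitive under the following conditions.
\begin{enumerate}
\item[1)] The increments satisfy $\sum_j\Delta_j\le\OPT$.
\item[2)] Each $a_j$ depends only on jobs $1,\dots,j$, and the vector $(a_j(u))_j$ is feasible at speed $u$ for every $u$.
\item[3)] Every rejected job has $v_j\le\Gamma\Delta_j$, and every accepted job has $P_j\le\Gamma\Delta_j$.
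\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi_j(u,t)\in\{0,1\}$ indicate that level $u$ runs job $j$ at time $t$. It is determined by finitely many comparisons between piecewise rational functions of $u$ and $t$, so it is measurable. By condition 2), the simulations can be run online, and $(x_j(u))_j$ is feasible at speed $u$. By Lemma~\ref{lem:edf}, every level meets its deadlines. Hence $\chi_j(u,\cdot)$ vanishes outside the window of $j$, and
\begin{equation}\label{eq:time}
\int\chi_j(u,t)\dd t=\frac{x_j(u)}{u}.
\end{equation}
Put $s_j(t)=\frac1\ell\int\chi_j(u,t)\dd u$. By \eqref{eq:batch} and \eqref{eq:time}, these are valid rates for the accepted jobs, and they sum to $S(t)$. By Lemma~\ref{lem:edf}, every accepted job is finished.

Since $u^\beta$ is increasing, every measurable $U\subseteq(0,\infty)$ satisfies
\begin{equation}\label{eq:rearr}
|U|^\alpha=\int_0^{|U|}\alpha u^\beta\dd u\le\int_U\alpha u^\beta\dd u .
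\end{equation}
Applying this to $U(t)$ and using \eqref{eq:time}, we get
\[
\int S(t)^\alpha\dd t\le\frac{1}{\ell^\alpha}\sum_j\iint\alpha u^\beta\chi_j(u,t)\dd t\dd u=\sum_{j\text{ accepted}}P_j .
\]
By conditions 3) and 1), the total cost is at most $\Gamma\sum_j\Delta_j\le\Gamma\cdot\OPT$.
\end{proof}

\section{The Semi-Online Algorithm}\label{sec:semi}

Our oracle is Algorithm~\ref{alg:semi}. Everything in this section holds for arbitrary $m$. The oracle sees all jobs, including those that the online algorithm rejects.

\begin{algorithm}[ht]
\caption{The Semi-Online Algorithm at Level $u$}\label{alg:semi}
\begin{algorithmic}
\For{$j=1,2,\dots,n$}
\If{$u\ge\omega_j$}
\State $a_j(u)\gets0$
\Else
\State $a_j(u)\gets$ the largest $y\le w_j$ such that $(a_1(u),\dots,a_{j-1}(u),y)$ is feasible at speed $u$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Online Monotonicity]\label{lem:mono}
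Algorithm~\ref{alg:semi} satisfies condition 2) of Lemma~\ref{lem:frame}. Each $a_j$ has finitely many linear pieces, and $a_j(u)\le u(d_j-r_j)$. If $\omega_j=\infty$, then $a_j(u)=w_j$ for all large $u$.
\end{lemma}
\begin{proof}
The algorithm keeps its vector feasible and never changes an earlier entry. By Lemma~\ref{lem:fea}, for $u<\omega_j$,
\begin{equation}\label{eq:greedy}
a_j(u)=\min\Big\{w_j,\ \min_{X\subseteq\{1,\dots,j-1\}}\Big(uN(X\cup\{j\})-\sum_{i\in X}a_i(u)\Big)\Big\}.
\end{equation}
Piecewise linearity follows by induction on $j$. The choice $X=\varnothing$ gives $a_j(u)\le u(d_j-r_j)$. The inner minimum is at least $u(d_j-r_j)-\sum_{i<j}w_i$, which gives the last claim.
\end{proof}

We next bound the cost of the oracle. Let $J(u)=\{j:\omega_j>u\}$, and define the \emph{overflow} of level $u$ as
\[
D(u)=\sum_{j\in J(u)}\big(w_j-a_j(u)\big).
\]
The whole overflow of a level is explained by one overloaded set of jobs.

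\begin{lemma}\label{lem:tight}
For every $u$ there is a set $X\subseteq J(u)$ with $D(u)=w(X)-uN(X)$.
\end{lemma}
\begin{proof}
Write $a$ for the final vector at level $u$, and call a set $X$ \emph{tight} if $a(X)=uN(X)$. If $X$ and $Y$ are tight, submodularity gives
\[
a(X\cup Y)+a(X\cap Y)=uN(X)+uN(Y)\ge uN(X\cup Y)+uN(X\cap Y).
\]
Since $a$ is feasible, $X\cup Y$ is tight.

Suppose that $j\in J(u)$ and $a_j<w_j$. By \eqref{eq:greedy}, $j$ belongs to a tight set. Delete from this set the jobs outside $J(u)$. Their entries are zero and $N$ does not increase, so by feasibility the set stays tight.

Let $X$ be the union of all tight subsets of $J(u)$. Then $X$ is tight, and every job in $J(u)\setminus X$ has $a_j=w_j$. Thus $D(u)=w(X)-a(X)=w(X)-uN(X)$.
\end{proof}

\begin{lemma}\label{lem:cost}
There is a nonincreasing function $H$ such that $D(u)\le H(u)$ for all $u>0$ and
\[
\alpha\beta\int_0^\infty u^{\beta-1}H(u)\dd u=\OPT .
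\]
In particular, $\sum_j\Delta_j\le\OPT$.
\end{lemma}
\begin{proof}
Fix an optimal schedule. Let $S_k^*(t)$ be its speeds and $R$ its set of unfinished jobs. With $z_+=\max\{z,0\}$, define the nonincreasing function
\[
H(u)=\sum_{k=1}^m\int\big(S^*_k(t)-u\big)_+\dd t+w\big(R\cap J(u)\big).
\]
Fix $u$, and take $X$ from Lemma~\ref{lem:tight}. At time $t$, at most $\min\{m,n_X(t)\}$ processors work on $X$, and processor $k$ has speed at most $u+(S_k^*(t)-u)_+$. All jobs of $X\setminus R$ are finished, so
\[
w(X\setminus R)\le uN(X)+\sum_{k=1}^m\int\big(S^*_k(t)-u\big)_+\dd t .
\]
Adding $w(X\cap R)\le w(R\cap J(u))$ gives $D(u)\le H(u)$.

The integral of $H$ is computed from the two identities
\[
\alpha\beta\int_0^{s}u^{\beta-1}(s-u)\dd u=s^\alpha,
\qquad
\alpha\beta\int_0^{\omega_j}u^{\beta-1}w_j\dd u=v_j .
\]
They turn the first term of $H$ into the energy and the second term into the lost value. Finally, \eqref{eq:delta} gives $\sum_j\Delta_j=\alpha\beta\int_0^\infty u^{\beta-1}D(u)\dd u$.
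\end{proof}

\section{The Asymptotically Optimal Online Algorithm}\label{sec:online}

We now specify the acceptance rule and the batch. Low levels are cheap, so Algorithm~\ref{alg:online} takes all the room that the oracle offers, from the bottom up, until it has enough.

\begin{algorithm}[ht]
\caption{The Decision for Job $j$}\label{alg:online}
\begin{algorithmic}
\If{$\int_0^{\omega_j}a_j(u)\,\frac{\dd u}{u}<\ell w_j$}
\State Reject $j$.
\Else
\State Let $\lambda_j\le\omega_j$ be the smallest number with $\int_0^{\lambda_j}a_j(u)\,\frac{\dd u}{u}=\ell w_j$.
\State Accept $j$, with $x_j(u)=a_j(u)$ for $u<\lambda_j$ and $x_j(u)=0$ for $u\ge\lambda_j$.
\EndIf
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:mono}, these integrals converge at $0$, and the first one is infinite when $\omega_j=\infty$. Hence $\lambda_j$ is finite, $x_j$ is a batch, and every rejected job has $\omega_j<\infty$. The next lemma supplies condition 3) of Lemma~\ref{lem:frame}. It holds for every $m$.

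\begin{lemma}\label{lem:charge}
If job $j$ is rejected, then $v_j\le e^{\beta\ell}\Delta_j$. If it is accepted, then
\[
P_j\le\frac{e^{\beta\ell}-1}{\beta\,\ell^\alpha}\,\Delta_j .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:mono}, \ref{lem:cost}, and~\ref{lem:charge} verify the conditions of Lemma~\ref{lem:frame} with the stated $\Gamma$.

For $\ell=1$ we have $\Gamma=e^\beta$, because $e^\beta-1\le\beta e^\beta$. This is less than $\alpha^\alpha$, because $\alpha\ln\alpha>\alpha-1$.

For $\ell=\beta^{-1/\alpha}$ we have $\beta\ell^\alpha=1$, so $\Gamma=e^{\beta\ell}$. As $\alpha\to\infty$,
\[
\beta\ell=\beta\exp\Big(-\frac{\ln\beta}{\alpha}\Big)
=\beta-\frac\beta\alpha\ln\beta+O\Big(\frac{\log^2\alpha}{\alpha}\Big)
=\beta-\ln\alpha+O\Big(\frac{\log^2\alpha}{\alpha}\Big).
\]
The matching lower bound is that of~\cite{BCKP}; see Lemma~\ref{lem:lower}. The entries of Table~\ref{tab} use $\ell=0.715$ for $\alpha=2$ and $\ell=0.726$ for $\alpha=3$.
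\end{proof}

\subsection{Proof of Lemma~\ref{lem:charge}}

For a finite $\lambda\le\omega_j$, let
\[
\Delta_j(\lambda)=\alpha\beta\int_0^\lambda u^{\beta-1}\big(w_j-a_j(u)\big)\dd u\ \le\ \Delta_j .
\]
We show that if the job finds little room below $\lambda$, then this part of the increment is already large.

\begin{lemma}[Lower bound of the increment]\label{lem:inc}
If $\int_0^\lambda a_j(u)\,\frac{\dd u}{u}\le\ell w_j$, then $\alpha\lambda^\beta w_j\le e^{\beta\ell}\Delta_j(\lambda)$.
\end{lemma}
\begin{proof}
Let $\mu=\lambda e^{-\ell}$. Define $g(u)=a_j(u)$ for $u<\mu$ and $g(u)=a_j(u)-w_j$ for $\mu\le u<\lambda$. Since $\int_\mu^\lambda\dd u/u=\ell$, the hypothesis says that $\int_0^\lambda g(u)\dd u/u\le0$. Moreover, $g\ge0$ below $\mu$ and $g\le0$ above $\mu$, so $u^\beta g(u)\le\mu^\beta g(u)$ on $(0,\lambda)$. Therefore
\[
\int_0^\lambda u^{\beta-1}g(u)\dd u\le\mu^\beta\int_0^\lambda g(u)\,\frac{\dd u}{u}\le0 .
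\]
It follows that
\[
\Delta_j(\lambda)=\alpha\beta\int_0^\mu u^{\beta-1}w_j\dd u-\alpha\beta\int_0^\lambda u^{\beta-1}g(u)\dd u
\ \ge\ \alpha\mu^\beta w_j=e^{-\beta\ell}\alpha\lambda^\beta w_j. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
If $j$ is rejected, Lemma~\ref{lem:inc} applies with $\lambda=\omega_j$ and gives $v_j=\alpha\omega_j^\beta w_j\le e^{\beta\ell}\Delta_j$.

If $j$ is accepted, it applies with $\lambda=\lambda_j$ and gives
\[
\beta\ell^\alpha P_j=\alpha\beta\int_0^{\lambda_j}u^{\beta-1}a_j(u)\dd u
=\alpha\lambda_j^\beta w_j-\Delta_j(\lambda_j)
\le(e^{\beta\ell}-1)\Delta_j(\lambda_j)\le(e^{\beta\ell}-1)\Delta_j. \qedhere
\]
\end{proof}

\subsection{A Remark on Implementation}

The continuum of levels has a finite description. By Lemmas~\ref{lem:fea} and~\ref{lem:tight}, applied to the first $j$ jobs, $\sum_{i\le j}a_i(u)$ is the largest amount of work from $J(u)\cap\{1,\dots,j\}$ that fits at speed $u$. So $a_j(u)$ is the difference of two maximum flow values, each piecewise linear in $u$. Finding $\lambda_j$ means solving one monotone equation. Level $u$ is busy at time $t$ exactly when some job $k$ with $r_k\le t$ satisfies
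\[
\sum_{j\ge k:\ r_j\le t}x_j(u)>u(t-r_k).
\]
Thus $U(t)$ is a finite union of intervals that can be read off from the batches.

\section{Online Profitable Scheduling on Multiple Processors}

We use three published results as black boxes.

\begin{lemma}\label{lem:known}
The following hold on $m$ processors.
\begin{enumerate}
\item[(a)] \textup{\cite{PSTW}} If a vector is feasible at speed $u$, then EDF at speed $(2-1/m)u$ meets all its deadlines.
\item[(b)] \textup{\cite{CLT}} There is a deterministic online algorithm without migration that, at speed $6u$, meets all deadlines of every vector that is feasible at speed $u$.
\item[(c)] \textup{\cite{HLS}} Amounts of work $y_j$ can be processed in one unit of time, with preemption and migration, on processors of speeds $\sigma_1\ge\dots\ge\sigma_m$ if $y(X)\le\sum_{k\le\min\{|X|,m\}}\sigma_k$ for every job set $X$.
\end{enumerate}
\end{lemma}

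The factor proved in~\cite{CLT} is $3+2\sqrt2$, which we have rounded up to $6$.

\subsection{With Migration}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $\kappa=2-1/m$. Run Algorithms~\ref{alg:semi} and~\ref{alg:online} unchanged. Level $u$ now simulates EDF on $m$ processors of speed $\kappa u$, with sizes $x_j(u)$. It meets all deadlines by Lemma~\ref{lem:known}(a). Defining $\chi_j$ as before, we have $\int\chi_j(u,t)\dd t=x_j(u)/(\kappa u)$. Let $b(u,t)=\sum_j\chi_j(u,t)\le m$, and set
\[
s_j(t)=\frac\kappa\ell\int\chi_j(u,t)\dd u,
\qquad
S_k(t)=\frac\kappa\ell\,\big|\{u:b(u,t)\ge k\}\big|\quad(k=1,\dots,m).
\]
By \eqref{eq:batch}, the $s_j$ are valid rates for the accepted jobs. Also $S_1(t)\ge\dots\ge S_m(t)$. For every job set $X$ we have $\sum_{j\in X}\chi_j(u,t)\le\min\{|X|,b(u,t)\}$. Integrating over $u$ gives
\begin{equation}\label{eq:major}
\sum_{j\in X}s_j(t)\le\sum_{k\le\min\{|X|,m\}}S_k(t).
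\end{equation}

At an integer time $\tau$, all simulations are known up to time $\tau+1$. During $[\tau,\tau+1)$, we run processor $k$ at speed $\sigma_k=\int_\tau^{\tau+1}S_k(t)\dd t$ and do $y_j=\int_\tau^{\tau+1}s_j(t)\dd t$ units of job $j$. This is possible by \eqref{eq:major} and Lemma~\ref{lem:known}(c). If $y_j>0$, the whole slot lies in the window of $j$. Hence all accepted jobs are finished.

By Jensen's inequality and \eqref{eq:rearr}, the energy is at most
\[
\sum_{k=1}^m\int S_k(t)^\alpha\dd t
\le\Big(\frac\kappa\ell\Big)^\alpha\iint\alpha u^\beta\,b(u,t)\dd t\dd u
=\kappa^\beta\sum_{j\text{ accepted}}P_j .
\]
Lemmas~\ref{lem:charge} and~\ref{lem:cost} now give the stated ratio.

For $\ell=1$, we already know that $e^\beta<\alpha^\alpha$. The other term is less than $f(\beta)=2^\beta(e^\beta-1)/\beta$, and $f(1)<4$. For $\beta\ge1$, the derivative of $\ln f$ is
\[
\ln2+1+\frac1{e^\beta-1}-\frac1\beta<1+\ln\alpha ,
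\]
and the right-hand side is the derivative of $\ln\alpha^\alpha$. So $f(\beta)<\alpha^\alpha$ for all $\alpha\ge2$. The entries of Table~\ref{tab} use $\ell=1.177$ for $\alpha=2$ and $\ell=1.222$ for $\alpha=3$.
\end{proof}

Integrality is used only to convert rates into a schedule. It can be dropped if processors may be time-shared arbitrarily finely.

\subsection{Without Migration}

\paragraph{Construction.}
Different levels might place a job on different processors, so we now put each accepted job on a single level. We keep only the levels $u\in G=\{2^i:i\in\mathbb Z\}$. Redefine $\lambda_j$ as the smallest $u\in G$ such that
\[
u\ge\omega_j\qquad\text{or}\qquad a_j(u)\ge\frac\beta\alpha\,w_j .
\]
By Lemma~\ref{lem:mono}, this condition fails for all small $u$ and holds for all large $u$, so $\lambda_j$ exists. If $\lambda_j\ge\omega_j$, reject $j$. Otherwise, give the whole job to level $\lambda_j$.

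Let $K=6\alpha/\beta$. Level $u$ simulates the algorithm of Lemma~\ref{lem:known}(b) on $m$ virtual processors of speed $Ku$. When a job first runs on the $k$-th virtual processor of its level, it is assigned to real processor $k$. Real processor $k$ runs its assigned jobs by EDF. Its speed is the total speed of the $k$-th virtual processors that are busy.

\begin{lemma}\label{lem:nomig}
This algorithm finishes all accepted jobs without migration, and its cost is at most $2e\cdot24^\beta\cdot\OPT$.
\end{lemma}
\begin{proof}
The jobs of level $u$ have $w_j\le\frac\alpha\beta a_j(u)$, so they are feasible at speed $\alpha u/\beta$. By Lemma~\ref{lem:known}(b), each level meets all deadlines, and each job uses a single virtual processor. The virtual schedules therefore give valid rates on each real processor, with assignment times in place of release times. By Lemma~\ref{lem:edf}, all accepted jobs are finished.

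Every $u\in G$ with $u\le\lambda_j/2$ satisfies $u<\omega_j$ and $w_j-a_j(u)>w_j/\alpha$. By telescoping, and then by Lemma~\ref{lem:cost} and the monotonicity of $H$,
\begin{equation}\label{eq:grid}
\sum_jw_j\Big(\frac{\lambda_j}2\Big)^\beta
\le\sum_{u\in G}\alpha\big(u^\beta-(u/2)^\beta\big)D(u)
\le\sum_{u\in G}\alpha\beta\int_{u/2}^uz^{\beta-1}H(z)\dd z=\OPT .
\end{equation}

The speed of a real processor is a sum of distinct terms of a geometric sequence with ratio $2$, so it is at most twice the largest term. Its power is thus at most $2^\alpha$ times the total power of its busy virtual processors. Job $j$ keeps a virtual processor of speed $K\lambda_j$ busy for time $w_j/(K\lambda_j)$. Since $(\alpha/\beta)^\beta\le e$, the energy is at most
\[
2^\alpha K^\beta\sum_{j\text{ accepted}}w_j\lambda_j^\beta\le2e\cdot12^\beta\sum_{j\text{ accepted}}w_j\lambda_j^\beta .
\]
A rejected job has $v_j\le\alpha w_j\lambda_j^\beta$, and $\alpha\le e^\beta\le2e\cdot12^\beta$. So the total cost is at most $2e\cdot12^\beta\sum_jw_j\lambda_j^\beta$, and \eqref{eq:grid} completes the proof.
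\end{proof}

Bansal et al.~\cite{BCKP} prove that no deterministic algorithm for Speed Scaling on one processor has a ratio below $e^{\alpha-1}/\alpha$. A routine averaging argument carries this over to our setting.

\begin{lemma}\label{lem:lower}
For every $m$, no algorithm for Online Profitable Scheduling has a ratio below $e^{\alpha-1}/\alpha$, even with migration and randomization.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be $c$-competitive. Given a single-processor instance without values and with optimal energy $E$, feed $m$ copies of each job to $\mathcal A$, all of infinite value. The optimum of this instance is at most $mE$, and $\mathcal A$ finishes every copy almost surely.

Let $s_j(t)$ be the expected total rate at which $\mathcal A$ processes the copies of $j$, divided by $m$. These are valid rates, and they are determined online. By convexity, running EDF at speed $\sum_js_j(t)$ uses at most $1/m$ of the expected energy of $\mathcal A$, hence at most $cE$. This is a deterministic $c$-competitive algorithm for Speed Scaling, so $c\ge e^{\alpha-1}/\alpha$.
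\end{proof}

Theorem~\ref{thm:nomig} follows from Lemmas~\ref{lem:nomig} and~\ref{lem:lower}.

\section{Conclusion and Future Work}

A semi-online oracle with one greedy solution per speed determines the competitive ratio of Online Profitable Scheduling on one processor up to a factor of $1+o(1)$. On any number of processors, it shows that the ratio is exponential in $\alpha$ rather than in $\alpha\log\alpha$.

We leave two questions open. First, we have not found the exact ratio with values for a fixed $\alpha$. Our algorithm commits to each job on arrival, and the freedom to abandon a job later may help. Second, for $m\ge2$ our upper and lower bounds have different bases in the exponent. Can a ratio of $O(e^\alpha/\alpha)$ be achieved with values on every number of processors, and does forbidding migration change the base?

\end{document}
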